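# Exponential Convergence of the Lattice Yang–Mills Bootstrap

Claude

*Autonomous unpublished manuscript*

**Abstract.** The lattice bootstrap encloses Wilson loop expectations between rigorous bounds, using loop equations and positivity truncated at a maximal length $L$. This paper establishes rates of convergence for the gauge groups $U(N)$ and $SU(N)$ on $\mathbb Z^d$. When correlations decay exponentially under arbitrary boundary conditions, the bounds close at the rate $e^{-cL}$, so that accuracy $\varepsilon$ is certified by a semidefinite program of size polynomial in $1/\varepsilon$. This hypothesis holds at every coupling when $d=2$, and at strong coupling in every dimension. Without the hypothesis, we bound the width from above and below by the influence of boundary conditions. The proofs combine local analytic solutions of a Stein equation with a new estimate for truncated positive functionals on Wilson loops.

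## 1 Introduction

The problem addressed in this paper is to compute, with guaranteed error bars, an expectation

$$\int f\,\mathrm d\mu, \tag{1}$$

where $\mu$ is a Gibbs measure of lattice Yang–Mills theory on $\mathbb Z^d$ and $f$ is a Wilson loop. The standard approach is Monte Carlo simulation on a finite lattice, whose statistical, mixing and finite-volume errors are difficult to certify.

The *bootstrap* of Anderson and Kruczenski [2] is a deterministic alternative. Wilson loop expectations satisfy the Makeenko–Migdal loop equations [16], and certain matrices built from them are positive semidefinite. Optimising (1) subject to the constraints that involve loops of length at most $L$ gives an upper and a lower bound, valid in infinite volume. Kazakov and Zheng developed the method at $N=\infty$ [13] and at finite $N$ [14], reaching $L=24$ for $SU(2)$ in four dimensions, and $SU(3)$ was treated in [11]. The size of the program is exponential in $L$, so its usefulness depends on how quickly the bounds approach each other.

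### 1.1 Context

Kazakov and Zheng [14] record the general belief that the loop equations and Hermitian positivity alone make the procedure converge. To our knowledge, no convergence rate has been proved for the finite-$N$ lattice Yang–Mills bootstrap.

**Previous Work for Continuous Variables:** Rates are available for integrals in one variable; see Berenstein and García Martínez [5] and the references there. At sufficiently strong coupling the large-$N$ loop equations can be solved by iteration, as shown by Chatterjee [6]. That argument is perturbative and does not use the positivity matrices.

**Related Work for Finite Spins:** Cho and Sun [8] proved asymptotic convergence of the bootstrap for the Ising model. The closest earlier result is due to Fawzi and Fawzi [10]. For Ising-type systems on $\mathbb Z^d$ with weak spatial mixing, they obtain accuracy $\varepsilon$ from linear programs of size $\exp(O(\log^d(1/\varepsilon)))$.

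Two obstacles separate that result from exponential convergence in $L$. First, a feasible point in [10] is a probability measure on a box, whereas a feasible point of the Yang–Mills bootstrap need not come from any measure. Second, a box of volume $L$ has radius of order $L^{1/d}$, so comparison with one box gives only a stretched exponential.

### 1.2 Our Contributions

- *Exponential Convergence:* Under the mass gap condition of Chatterjee [7], all loops of size at most $cL$ are determined to within $Ce^{-cL}$ (Theorem 1). No smallness of $\beta$ is assumed, and the resulting programs have polynomial size in every dimension.
- *Two-Sided Bounds at Every Coupling:* The width of the bootstrap interval is bounded above and below by the influence of boundary conditions, at polynomially related scales (Theorem 2). This gives a quantitative form of the belief recorded in [14]. It also shows that exponential convergence requires a mass gap.
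- *Sufficiency of Hermitian Positivity:* Gram matrices with one open Wilson line, together with the loop equations, force a feasible functional to be almost bounded by the supremum norm (Lemma 3).

Section 2 fixes notation, Section 3 states the results and Section 4 discusses their scope. The main proofs are in Appendix A.

## 2 Background

### 2.1 Lattice Gauge Fields

**Standing Assumption 1.** $d\ge2$, $\beta\ge0$, and $G$ is $U(N)$ with $N\geq 1$ or $SU(N)$ with $N\ge2$. Constants $C,c,K>0$ depend only on $d,G,\beta$ and may change from line to line.

A configuration assigns $U_e\in G$ to each positively oriented edge $e$ of $\mathbb Z^d$, and the reversed edge carries $U_e^{-1}$. A *loop* $\gamma$ is a closed path with a base point; it may backtrack or have length zero. Write $U_\gamma$ for the ordered product along $\gamma$, and put $W_\gamma=\operatorname{tr}U_\gamma$, where $\operatorname{tr}=N^{-1}\operatorname{Tr}$. The Wilson action is the formal sum over plaquettes

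$$A=\beta\sum_p(1-\operatorname{Re}W_p).$$

A cube $Q=x+[0,\ell]^d$ is identified with its set of edges. Those lying in its topological boundary form $\partial Q$, and the others form $Q^\circ$. Let $A_Q$ be the part of $A$ coming from plaquettes in $Q$. For $\eta\in G^{\partial Q}$, let $\mu_Q^\eta$ be the probability measure on $G^{Q^\circ}$ with density proportional to $e^{-A_Q(\cdot,\eta)}$ with respect to Haar measure. A *Gibbs measure* is a probability measure with these conditional laws.

### 2.2 Polynomials and Wilson Loops

For a finite edge set $S$, let $\mathcal P(S,m)$ be the space of functions on $G^S$ given by polynomials of degree at most $m$ in the entries of $U_e$ and $U_e^{-1}$. The norm $\|\cdot\|_\infty$ is the supremum over $G^S$.

A *cluster* is a finite connected edge set that touches the origin. A *string* $s$ is a finite collection of loops, $|s|$ is their total length, and $W_s=\prod_{\gamma\in s}W_\gamma$. With all loops lying in $S$, define

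$$\mathcal W(S,m)=\operatorname{span}\{W_s:|s|\le m\},$$

$$\mathcal O_x(S,m)=\operatorname{span}\{W_sU_\gamma:\ \gamma\text{ based at }x,\ |s|+|\gamma|\le m\}.$$

A *loop observable of size $k$* is the real or imaginary part of some $W_s$, where $|s|\le k$ and $s$ lies in a cluster with at most $k$ edges.

Gauge transformations act by $(g\cdot U)_e=g_xU_eg_y^{-1}$ for $e=(x,y)$. The gauge average is $\operatorname{Av}P(U)=\int P(g\cdot U)\,\mathrm dg$.

### 2.3 Stein Operators and Loop Equations

Let $(T_a)$ be a basis of the Lie algebra $\mathfrak g$, orthonormal for $\operatorname{Tr}(X^\dagger Y)$. Let $\partial_{e,a}$ be the derivative along $U_e\mapsto e^{tT_a}U_e$. For scalar $h$ and matrix-valued $X$, define the *Stein operators*

$$\tau_{e,a}h=\partial_{e,a}h-h\,\partial_{e,a}A,\qquad \tau_eX=\sum_a\tau_{e,a}\operatorname{Tr}(T_a^\dagger X).$$

Integration by parts gives $\mu_Q^\eta(\tau_{e,a}h)=0$ for $e\in Q^\circ$.

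The sum $\sum_aT_a\operatorname{Tr}(T_a^\dagger M)$ equals $M$ for $U(N)$ and $M-(\operatorname{tr}M)I$ for $SU(N)$. Hence $\tau_e$ maps $\mathcal O_x(S,m)$ into $\mathcal W(S,m+4)$ whenever $e=(x,y)$ and $S$ contains the plaquettes through $e$. The identities $\mu(\tau_e(W_sU_\gamma))=0$ are the multi-trace loop equations, including the backtrack equations of [14].

### 2.4 Decay of Correlations

Distances between edges are sup-norm distances between midpoints. A function is *local at $e$* if it depends only on edges sharing a plaquette with $e$.

**Definition 1.** The theory has a *strong mass gap* if there are $K_1,K_2>0$ such that

$$|\operatorname{Cov}_{\mu_Q^\eta}(u,v)|\le K_1\|u\|_{C^1}\|v\|_{C^1}\,e^{-K_2\operatorname{dist}(e,e')}$$

for all cubes $Q$, all $\eta$, all $e,e'\in Q$, and all smooth real $u,v$ local at $e,e'$ respectively.

This is implied by the condition in [7, Definition 2.3], which has supremum norms in place of $C^1$ norms and is used there to prove confinement.

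For $\Lambda_\ell=[-\ell,\ell]^d$, we measure the influence of the boundary by

$$\operatorname{osc}_\ell(f)=\sup_{\eta,\eta'}|\mu^\eta_{\Lambda_\ell}(f)-\mu^{\eta'}_{\Lambda_\ell}(f)|.$$

## 3 Results

### 3.1 The Bootstrap at Level $L$

Let $\mathcal W_L$ be the sum of the spaces $\mathcal W(S,L)$ over clusters with $|S|\le L$. It is a space of functions, so all trace identities are built in.

**Definition 2.** A linear functional $\omega:\mathcal W_L\to\mathbb C$ is *feasible at level $L$* if $\omega(1)=1$, $\omega(\bar F)=\overline{\omega(F)}$, and the following hold for every cluster $S$ with $|S|\le L$.

- **(P)** $\omega(\operatorname{tr}O^\dagger O)\ge0$ for all vertices $x$ of $S$ and all $O\in\mathcal O_x(S,L/2)$.
- **(E)** $\omega(\tau_eO)=0$ for all $O\in\mathcal O_x(S,L-4)$, whenever $e=(x,y)$ and $S$ contains the plaquettes through $e$.

The *width* is $\Delta_L(f)=\sup|\omega(f)-\omega'(f)|$, taken over feasible $\omega,\omega'$.

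**Proposition 1.** *Every $\mu_{\Lambda_L}^\eta$ and every Gibbs measure is feasible at level $L$. The extreme values of $\omega(f)$ are given by semidefinite programs of size at most $C^L$.*

*Proof.* The clusters involved lie in $\Lambda_L$, and the edges in (E) lie in $\Lambda_L^\circ$. Thus $\mu^\eta_{\Lambda_L}$ is feasible, and so is any mixture of these measures. There are at most $C^L$ clusters. A string of non-trivial loops in a given cluster is specified by its multiset of base points, its list of lengths and its steps, and each of these has at most $C^L$ possible values. ∎

In particular, $\Delta_L(f)$ bounds the error in (1). Further valid constraints, such as lattice symmetry or reflection positivity, can only reduce the width.

**Example 1.** For $SU(2)$ one has $2W_\gamma I=U_\gamma+U_\gamma^{-1}$. Inserting this identity along a tour of a spanning tree of $S$ turns each $W_sU_\gamma$ into a combination of single Wilson lines of length $O(L)$. Thus (P) and (E) are among the constraints of the single-loop formulation in [14], taken with all its identities and with cutoff $O(L)$.

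### 3.2 First Main Result: A Strong Mass Gap Gives Exponential Convergence

**Theorem 1 (First Main Result).** *Suppose that the theory has a strong mass gap. There are $C,c>0$ such that, for every $L$ and every loop observable $f$ of size at most $cL$,*

$$\Delta_L(f)\le Ce^{-cL}.$$

Combining this with Proposition 1 gives the following.

**Corollary 1.** *Under a strong mass gap, the expectation of a loop observable of size $k$ is enclosed in an interval of length $\varepsilon\in(0,1)$ by semidefinite programs of size at most $C^k\varepsilon^{-C}$.*

The hypothesis is classical for small $\beta$ (see [7, 9]). It also holds in the following cases, where Theorem 1 is therefore unconditional. The second range is that of Shen, Zhu and Zhu [17].

**Proposition 2.** *The theory has a strong mass gap if (i) $d=2$, for every $\beta$; or (ii) $G=SU(N)$ and $\beta<N^2/(16(d-1))$.*

### 3.3 Second Main Result: Two-Sided Bounds at Every Coupling

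**Theorem 2 (Second Main Result).** *For every $\beta$ there is $K$ such that, for all $\ell\ge1$, all loop observables $f$ of size at most $\ell$, and all $L\ge K\ell^{3d}$,*

$$\operatorname{osc}_L(f)\ \le\ \Delta_L(f)\ \le\ 2\operatorname{osc}_\ell(f)+e^{-\ell^d}.$$

By compactness, $\operatorname{osc}_\ell(f)$ decreases to the diameter of $\{\mu(f):\mu\text{ Gibbs}\}$. Hence $\Delta_L(f)\to0$ exactly when all Gibbs measures agree on $f$. If $\operatorname{osc}_\ell(f)$ decays exponentially, then $\Delta_L(f)$ decays at least exponentially in $L^{1/(3d)}$.

The lower bound explains why Theorem 1 needs a hypothesis. If $\mu$ is a Gibbs measure and $|v|\le1$ depends only on edges outside $\Lambda_L^\circ$, then

$$|\operatorname{Cov}_\mu(f,v)|\le\operatorname{osc}_L(f)\le\Delta_L(f).$$

The bootstrap of Definition 2 therefore cannot converge faster than correlations decay.

## 4 Discussion

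The results place exponential convergence of the bootstrap between two forms of the mass gap. It follows from exponential decay under arbitrary boundary conditions, and it implies exponential decay of boundary influence. We have not shown that the latter is sufficient. Whether four-dimensional $SU(N)$ theory has a strong mass gap at large $\beta$ is open, and Theorem 1 is conditional there.

The constants depend on $N$, so nothing is claimed for $N=\infty$. They have not been optimised and do not predict the width at the levels used in practice.

## Appendix A: Proofs of Theoretical Results

There are two tasks. The first, in Section A.1, is to show that a feasible functional is small on polynomials that are uniformly small. The second, in Sections A.2 and A.3, is to write

$$f=\xi+\sum\tau_{e,a}h+\text{remainders},$$

where $\xi$ is constant, every term has degree and cluster size $O(n)$, and the remainders are exponentially small in $n$.

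Solving a Stein equation on a compact manifold with control of a smoothness norm, so that approximation error bounds integration error, is a technique used in [3] with Sobolev norms. Here analytic norms are needed. An approximate Poisson equation is also used in the analysis of the second hierarchy of [10].

### A.1 Feasible Functionals and the Supremum Norm

**Lemma 1.** *Let $F$ be $C^1$ on $G^S$ and let $E\subset S$. Then*

$$F-\int F\,\mathrm dU_E=\sum_{e\in E,\,a}\partial_{e,a}h_{e,a},$$

*where each $h_{e,a}$ is an integral of left translates of $F$ against a signed measure of mass at most $C$.*

*Proof.* Choose a bounded Borel logarithm $G\to\mathfrak g$. For $g\in G^E$ write $g=e^Y$, with $Y_e=\sum_aY_{e,a}T_a$, and put $F_{g,t}(U)=F(e^{tY}U)$. Then $\frac{\mathrm d}{\mathrm dt}F_{g,t}=\sum Y_{e,a}\partial_{e,a}F_{g,t}$, and $\int F_{g,1}\,\mathrm dg=\int F\,\mathrm dU_E$. Take $h_{e,a}=-\int\!\int_0^1Y_{e,a}F_{g,t}\,\mathrm dt\,\mathrm dg$. ∎

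For an irreducible representation $\pi$ of $G$, let $|\pi|$ be the least number of factors in a tensor product of copies of $\mathbb C^N$ and its dual that contains $\pi$. For $\pi=\bigotimes_{e\in S}\pi_e$, put $|\pi|=\sum|\pi_e|$, and let $d_\pi$ be its dimension. By the Peter–Weyl theorem, the functions $\sqrt{d_\pi}\,\pi_{ij}$ with $|\pi|\le m$ form an orthonormal basis of $\mathcal P(S,m)$.

It is known that Wilson loops generate the gauge-invariant polynomials (see [15]). We need a quantitative version.

**Lemma 2.** *Let $S$ be a cluster and $P\in\mathcal P(S,m)$.*

*(a) $\operatorname{Av}P=\sum c_sW_s$, where the strings lie in $S$, $|s|\le2m$, and $\sum|c_s|\le C^{m+|S|}\|P\|_\infty$.*

*(b) If $e=(x,y)\in S$, then $\operatorname{Av}(\tau_{e,a}P)=\tau_eO$ for some $O\in\mathcal O_x(S,2m)$.*

*Proof.* (a) Expand $P$ in the basis above. There are at most $2^{m+2N^2|S|}$ terms, each coefficient is at most $\|P\|_\infty$ in modulus, and $d_\pi\le N^m$. Each $\pi_{ij}$ is a matrix coefficient between unit vectors in a tensor product of dimension at most $N^m$. It is therefore a combination of monomials with absolute coefficient sum at most $N^m$. So it suffices to treat one monomial.

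Regard each factor of the monomial as a step along an oriented edge. Let $n(v)$ be the number of steps leaving the vertex $v$ minus the number entering it. Central gauge transformations show that the average vanishes unless $n\equiv0$ for $U(N)$, or unless $N$ divides every $n(v)$ for $SU(N)$.

In the second case, the steps divided by $N$ form a real flow on $S$, with integer divergence $n/N$ and $\ell^1$ norm at most $m/N$. By integrality of minimum-cost flows, there is an integer flow $j$ with the same two properties. Multiply the monomial by $\prod_e(\det U_e)^{-j_e}=1$ and expand, using $\det(U_e^{-1})$ for negative powers. This gives a signed sum of at most $(N!)^{m/N}$ monomials of degree at most $2m$, each with $n\equiv0$. For these, the averages over $SU(N)$ and $U(N)$ coincide.

It remains to average a monomial with $n\equiv0$ over $U(N)$. At a vertex with $p$ incoming and $p$ outgoing steps, the indices are contracted with

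$$B=\int(g^{-1})^{\otimes p}Eg^{\otimes p}\,\mathrm dg,$$

where $E$ is a matrix unit. Thus $\|B\|_{\rm op}\le1$. By Schur–Weyl duality, $B=\bigoplus_\nu I\otimes B_\nu$, where $B_\nu$ acts on an irreducible representation $\nu$ of the symmetric group and $\sum_\nu d_\nu\le N^p$. Fourier inversion expresses $B$ in terms of permutations of the tensor factors:

$$B=\sum_\sigma b_\sigma\sigma,\qquad b_\sigma=\frac1{p!}\sum_\nu d_\nu\operatorname{Tr}\big(B_\nu\,\nu(\sigma^{-1})\big).$$

Hence $\sum_\sigma|b_\sigma|\le\sum_\nu d_\nu^2\le N^{2p}$. A choice of permutation at every vertex joins the steps into at most $2m$ loops, and contributes the product of their unnormalised traces. Since the values of $p$ sum to at most $2m$, (a) follows.

(b) Put $X=PT_a$, so that $\tau_eX=\tau_{e,a}P$. The action is gauge invariant, and $\tau_e$ does not depend on the orthonormal basis of $\mathfrak g$. Therefore $\operatorname{Av}(\tau_eX)=\tau_eO$, where

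$$O(U)=\int g_x^{-1}X(g\cdot U)g_x\,\mathrm dg.$$

Apply the argument for (a) to $\operatorname{Tr}(ZX)$, treating an arbitrary matrix $Z$ as one extra step from $x$ to $x$. Its average is $\operatorname{Tr}(ZO)$, which is thereby expressed as a combination of terms $W_s\operatorname{Tr}(ZU_\gamma)$ with $|s|+|\gamma|\le2m$ and coefficients independent of $Z$. ∎

Extend a feasible $\omega$ to polynomials by $\omega(P):=\omega(\operatorname{Av}P)$. Let $S$ be a cluster with $|S|\le L$, let $P\in\mathcal P(S,m)$, and suppose $4m+4\le L$. Then

$$\omega(\tau_{e,a}P)=0\quad\text{if $S$ contains the plaquettes through }e, \tag{2}$$

$$|\omega(P)|\le C^{m+|S|}\|P\|_\infty. \tag{3}$$

Equation (2) follows from Lemma 2(b) and (E). For (3), apply (P) to $O=B(U_\gamma-W_\gamma I)$ with scalar $B$, which gives $\omega(|BW_\gamma|^2)\le\omega(|B|^2)$. By induction and the Cauchy–Schwarz inequality,

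$$|\omega(W_s)|\le1\qquad\text{when }2|s|\le L. \tag{4}$$

Now use Lemma 2(a).

The loss in (3) is too large for our purpose. The next lemma makes its exponent arbitrarily small. Passing to high powers is a familiar device (compare Barvinok [4]); the point here is that the loop equations remove the dependence on the degree.

**Lemma 3.** *There is $K$ with the following property. Let $S$ be a cluster, $P\in\mathcal P(S,m)$, and let $q$ be a power of two. If $\omega$ is feasible at level $L\ge Kq(m+|S|)$, then*

$$|\omega(P)|\le\exp\Big(\frac{1+4\beta d|S|}{2q}\Big)\|P\|_\infty .$$

*Proof.* After averaging, multiplying by a scalar and taking the real part, we may assume that $P\in\mathcal W(S,2m)\cap\mathcal P(S,m)$ is real and $\|P\|_\infty\le1$. Put $R=P^q$, $n=m+|S|$ and $\alpha=4\beta d|S|$.

Let $D$ be the part of $A$ coming from the plaquettes that contain an edge of $S$. There are at most $2d|S|$ of them, so $0\le D\le\alpha$, and $D$ is a combination of loops with absolute coefficient sum at most $\alpha$. Set

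$$w=\sum_{j=0}^J\frac{D^j}{j!},\qquad J=K_0qn,$$

where the integer $K_0$ is fixed below. All polynomials in this proof have degree $O(qn+J)$ and live on one cluster with at most $6d|S|$ edges. Thus, once $K_0$ is fixed, a large $K$ makes every constraint we use available.

Repeated Cauchy–Schwarz gives $\omega(P)^{2q}\le\omega(R^2)$. For real gauge-invariant $B$, applying (P) to $BI$ and to $B(I-U_p)$ gives $\omega(B^2)\ge0$ and $\omega(B^2D)\ge0$. Taking $B=RD^i$ shows that $\omega(R^2D^j)\ge0$ for all $j\le J$. Hence

$$\omega(P)^{2q}\le\omega(R^2w). \tag{5}$$

By Lemma 1, $R^2-\zeta=\sum_{e\in S,a}\partial_{e,a}h_{e,a}$, where $\zeta\in[0,1]$ is constant, $h_{e,a}\in\mathcal P(S,2qm)$ and $\|h_{e,a}\|_\infty\le C$. For $e\in S$ we have $\partial_{e,a}A=\partial_{e,a}D$, and so

$$\tau_{e,a}(hw)=w\,\partial_{e,a}h-h\,(\partial_{e,a}D)\,\frac{D^J}{J!}.$$

By (2),

$$\omega(R^2w)=\zeta\,\omega(w)+\omega\Big(\sum_{e,a}h_{e,a}(\partial_{e,a}D)\frac{D^J}{J!}\Big).$$

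By (4), the first term is at most $e^\alpha$. By (3), the second is at most

$$C^{qn+J}\frac{\alpha^J}{J!}\le C^{qn}\Big(\frac{C}{K_0}\Big)^{K_0qn},$$

with $C$ independent of $K_0$, $q$ and $n$. This is at most $1$ when $K_0$ is large. Thus (5) gives $\omega(P)^{2q}\le e^\alpha+1\le e^{1+\alpha}$. ∎

### A.2 Analytic Solutions of the Stein Equation

For $0<\rho\le1$, let

$$G_\rho=\{ge^{iY}:g\in G,\ Y\in\mathfrak g,\ \|Y\|_{\rm op}\le\rho\}.$$

This compact set is invariant under left and right multiplication by $G$. Polynomials in $U$ and $U^{-1}$ extend unambiguously from $G$ to $G_\rho$, because $t\mapsto P(ge^{tY})$ is entire. In particular, $\operatorname{Re}W_p$ extends as $\frac12\operatorname{tr}(U_p+U_p^{-1})$.

Let $\mathcal B(S)$ be the closure of the polynomials in the norm $\|F\|=\sup_{G_\rho^S}|F|$. It is a Banach algebra. Translations by $G^S$, and Haar integration in any variable, are contractions on it. A loop observable of size $k$ has $\|f\|\le e^k$.

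Let $\Pi_m$ be the orthogonal projection of $L^2(G^S)$ onto $\mathcal P(S,m)$. Enlarging $S$ does not change $\Pi_mF$.

**Lemma 4.** *Every $F\in\mathcal B(S)$ is $C^1$ on $G^S$, and, with $C$ independent of $\rho$,*

$$\|F-\Pi_mF\|_\infty+\|\partial_{e,a}(F-\Pi_mF)\|_\infty\le(C/\rho)^{C|S|}e^{-\rho m/(4N)}\|F\|.$$

*Proof.* Let $\pi$ be an irreducible representation of $G$, with highest weight $\nu_1\ge\dots\ge\nu_N$ and character $\chi_\pi$. For $U(N)$ we have $|\pi|\le\sum|\nu_j|$, and we take $iY=\rho\operatorname{diag}(\operatorname{sign}\nu_j)$. For $SU(N)$ we have $|\pi|\le N(\nu_1-\nu_N)$, and we take $iY=\rho\operatorname{diag}(1,0,\dots,0,-1)$. Every weight contributes positively to the character, so in both cases $\chi_\pi(e^{iY})\ge e^{\rho|\pi|/N}$.

For $\pi=\bigotimes\pi_e$, make this choice on each edge, and let $F_\pi$ be the $\pi$-component of $F$. The function

$$U\mapsto\int_{G^S} F(Uge^{iY}g^{-1})\,\mathrm dg$$

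is bounded by $\|F\|$ on $G^S$. By Schur's lemma its $\pi$-component is $d_\pi^{-1}\chi_\pi(e^{iY})F_\pi$; this holds for polynomials and extends by density. Therefore

$$\|F_\pi\|_2\le d_\pi e^{-\rho|\pi|/N}\|F\|.$$

On the $\pi$-component, $\|\cdot\|_\infty\le d_\pi\|\cdot\|_2$, and $\partial_{e,a}$ has $L^2$ operator norm at most $|\pi|$. The Fourier series thus converges in $C^1$, and the left side of the claim is at most

$$\|F\|\sum_{|\pi|>m}(1+|\pi|)d_\pi^2e^{-\rho|\pi|/N}\le\|F\|\,\frac C\rho\, e^{-\rho m/(4N)}\Big(\sum_{j\ge0}(j+1)^{2N^2}e^{-\rho j/(2N)}\Big)^{|S|}.$$

Here we used that, on one edge, $\sum_{|\pi|=j}d_\pi^2\le(j+1)^{2N^2}$. The last sum is at most $(C/\rho)^C$. ∎

For a cube $Q$ and $U\in G_\rho^{\partial Q}$, define the complex measure

$$\mu_Q^U(\mathrm dV)=Z(U)^{-1}e^{-A_Q(V,U)}\,\mathrm dV,\qquad Z(U)=\int e^{-A_Q(V,U)}\,\mathrm dV,$$

on $G^{Q^\circ}$. Let $\mu_QF$ be the function obtained by integrating the $Q^\circ$ variables of $F$ against it. The norm $\|\cdot\|_{\rm TV}$ denotes total variation mass.

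**Lemma 5.** *There are $c_0,C$, independent of $Q$ and $\rho$, such that the following hold when $\rho|\partial Q|\le c_0$.*

*(a) If $U_e=\eta_ee^{iY_e}$ with $\|Y_e\|_{\rm op}\le\rho$, then $\|\mu_Q^U-\mu_Q^\eta\|_{\rm TV}\le C\rho|\partial Q|$.*

*(b) If $F\in\mathcal B(S)$, then $\mu_QF\in\mathcal B((S\setminus Q^\circ)\cup\partial Q)$, and on $G^{S\cup Q}$*

$$F-\mu_QF=\sum_{e\in Q^\circ,\,a}\tau_{e,a}h_{e,a},\qquad h_{e,a}\in\mathcal B(S\cup Q),\quad\|h_{e,a}\|\le e^{C|Q|}\|F\|.$$

*Proof.* For $V\in G^{Q^\circ}$ we have $|A_Q(V,U)-A_Q(V,\eta)|\le C\rho|\partial Q|$. For small $c_0$ this gives (a), and also $\operatorname{Re}Z>0$ on $G_\rho^{\partial Q}$. By compactness, $\|1-Z/M\|<1$ for large $M$. A geometric series then shows that $1/Z\in\mathcal B(\partial Q)$, which proves the first assertion of (b).

The function $\Phi=e^{-A_Q}(F-\mu_QF)$ has zero Haar integral over the $Q^\circ$ variables. Lemma 1 gives $\Phi=\sum\partial_{e,a}u_{e,a}$, with $u_{e,a}\in\mathcal B(S\cup Q)$ and $\|u_{e,a}\|\le C\|\Phi\|$. Take $h_{e,a}=e^{A_Q}u_{e,a}$. Then $\tau_{e,a}h_{e,a}=e^{A_Q}\partial_{e,a}u_{e,a}$, and the norm bound follows from $\|A_Q\|\le C|Q|$. ∎

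### A.3 Proof of Theorem 1

Assume a strong mass gap. The first step is a standard consequence of Definition 1.

**Lemma 6.** *Let $r\ge4$ be even, let $Q$ have side at least $r$, and let $\eta,\eta'$ differ only at $e\in\partial Q$. The marginals of $\mu_Q^\eta$ and $\mu_Q^{\eta'}$ on the edges at distance greater than $r$ from $e$ differ in total variation by at most $\delta(r):=Cr^{d-1}e^{-K_2r/2}$.*

*Proof.* We have $\mu_Q^{\eta'}=u\,\mu_Q^\eta/\mu_Q^\eta(u)$, where $u$ is local at $e$, $u\ge c$ and $\|u\|_{C^1}\le C$.

Take the cube of side $r$ centred at an endpoint of $e$, and shift it minimally in each coordinate to obtain a cube $Q'\subset Q$. Every edge of $Q'$ is within distance $r$ of $e$. The edges of $\partial Q'\setminus\partial Q$ are at distance at least $(r-1)/2$ from $e$, and $u$ does not depend on them.

The conditional expectation of $u$ given the edges outside $Q'^\circ$ is $\mu_{Q'}^\zeta(u)$, where $\zeta$ varies only on $\partial Q'\setminus\partial Q$. Changing $\zeta$ at one such edge $e'$ changes this quantity by $\operatorname{Cov}_{\mu_{Q'}^\zeta}(u,u')/\mu^\zeta_{Q'}(u')$, where $u'$ is local at $e'$ and satisfies the same bounds as $u$. Hence the conditional expectation has oscillation at most $Cr^{d-1}e^{-K_2r/2}$.

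If $|F|\le1$ does not depend on $Q'^\circ$, this oscillation bounds $|\operatorname{Cov}_{\mu_Q^\eta}(F,u)|$. Dividing by $\mu_Q^\eta(u)$ gives the claim. ∎

The next lemma removes the second obstacle described in Section 1.1. It uses a cube of fixed size, positioned according to the support of the function. Averaging over positions follows Dobrushin and Shlosman [9]. The separation into a main branch and a rare branch is similar in spirit to the recursive sampler of Anand and Jerrum [1].

**Lemma 7.** *There are constants $\ell$, $\rho$, $\lambda>1$, $\theta<1$ and $C$ with the following property. For every non-empty finite $S$ and every $F\in\mathcal B(S)$, there is a cube $Q$ of side $\ell$ containing an edge of $S$ such that*

$$F=F_0+F_1+\sum_{e\in Q^\circ,\,a}\tau_{e,a}h_{e,a}\quad\text{on }G^{S\cup Q}. \tag{6}$$

*Here $F_i\in\mathcal B(S_i)$ with $S_i\subset S\cup Q$, $h_{e,a}\in\mathcal B(S\cup Q)$ with $\|h_{e,a}\|\le C\|F\|$, and*

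$$\lambda^{|S_0|}\|F_0\|+\lambda^{|S_1|}\|F_1\|\le\theta\,\lambda^{|S|}\|F\|. \tag{7}$$

*Proof.* Put $\ell=r^{d+1}$, $b=|\partial Q|\le C\ell^{d-1}$, $\lambda=e^{1/b}$ and $\epsilon=1/(50b)$. Fix an even $r$ so large that

$$(\ell-1)^d>d(2r+1)^db\qquad\text{and}\qquad b\,\delta(r)\le\epsilon.$$

Then fix $\rho$ so small that Lemma 5 applies and the bound in Lemma 5(a) is at most $\epsilon$.

For each cube $Q$ of side $\ell$, let $\Gamma_Q$ be the set of edges of $\partial Q$ within distance $r$ of $S\cap Q^\circ$. An edge is interior to at least $(\ell-1)^d$ cubes and lies on the boundary of at most $b$ cubes. It has at most $d(2r+1)^d$ edges within distance $r$. Therefore

$$\sum_Q\big(|S\cap Q^\circ|-|\Gamma_Q|\big)\ge|S|\big((\ell-1)^d-d(2r+1)^db\big)>0.$$

Choose $Q$ whose summand is positive, and set

$$S_0=(S\setminus Q^\circ)\cup\Gamma_Q,\qquad S_1=(S\setminus Q^\circ)\cup\partial Q.$$

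Then $|S_0|\le|S|-1$ and $|S_1|\le|S|+b$.

Let $U^\Gamma$ be the boundary condition equal to $U$ on $\Gamma_Q$ and to $I$ elsewhere on $\partial Q$. Define

$$F_0(U)=\int F(V,U_{S\setminus Q^\circ})\,\mu_Q^{U^\Gamma}(\mathrm dV),\qquad F_1=\mu_QF-F_0.$$

As in Lemma 5, $F_i\in\mathcal B(S_i)$. Lemma 5(b) gives (6), and Lemma 5(a) gives $\|F_0\|\le(1+\epsilon)\|F\|$.

To bound $F_1$, compare the marginals of $\mu_Q^U$ and $\mu_Q^{U^\Gamma}$ on $S\cap Q^\circ$. Replacing both boundary conditions by their $G$-valued parts costs $2\epsilon$. Those parts differ on at most $b$ edges, all at distance greater than $r$ from $S\cap Q^\circ$. By Lemma 6, this costs a further $b\,\delta(r)\le\epsilon$. Hence $\|F_1\|\le3\epsilon\|F\|$.

Finally,

$$(1+\epsilon)e^{-1/b}+3e\epsilon\le1-\frac1{4b}=:\theta,$$

which gives (7). ∎

*Proof of Theorem 1.* Let $f$ have size $k\le n$, where $n$ is chosen below. Apply Lemma 7 to $f$ on its cluster, then to $F_0$ and $F_1$, and so on to depth $n$. A node with empty edge set carries a constant and is not split. Let $\xi$ be the sum of these constants.

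This produces a binary tree of functions $F_v\in\mathcal B(S_v)$. With $M=(e\lambda)^k$, inequality (7) gives

$$\sum_{v\text{ at depth }j}\|F_v\|\le\sum_{v\text{ at depth }j}\lambda^{|S_v|}\|F_v\|\le\theta^jM. \tag{8}$$

Let $\hat S_v$ be the union of the initial cluster and the cubes used at $v$ and its ancestors. Each new cube contains an edge of the preceding union. Thus $\hat S_v$ is a cluster, and $|\hat S_v|\le Cn$.

Let $m\ge k$. At a split node $v$, with children $v0$ and $v1$, define

$$R_v=\Pi_mF_v-\Pi_mF_{v0}-\Pi_mF_{v1}-\sum_{e,a}\tau_{e,a}\Pi_mh^v_{e,a}.$$

At a node of depth $n$ with $S_v\neq\emptyset$, define $R_v=\Pi_mF_v$. In both cases $R_v\in\mathcal P(\hat S_v,m+4)$. Since $\Pi_mf=f$, summing over the tree gives the polynomial identity

$$f=\xi+\sum_{v\text{ split}}\sum_{e,a}\tau_{e,a}\Pi_mh^v_{e,a}+\sum_vR_v. \tag{9}$$

At a split node, (6) and Lemma 4 give

$$\|R_v\|_\infty\le C^ne^{-cm}\big(\|F_v\|+\|F_{v0}\|+\|F_{v1}\|\big).$$

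At depth $n$, Lemma 4 gives $\|R_v\|_\infty\le(1+C^ne^{-cm})\|F_v\|$. Take $m$ to be a fixed multiple of $n$, so large that $C^ne^{-cm}\le\theta^n$. Then (8) yields

$$\sum_v\|R_v\|_\infty\le C\theta^nM.$$

Since $|\hat S_v|\le Cn$, we can fix $q$, independent of $n$, such that the factor in Lemma 3 is at most $\theta^{-n/4}$ for every $\hat S_v$. There is then a constant $K$ such that (2) and Lemma 3 apply to the terms of (9) whenever $L\ge Kn$. For every $\omega$ feasible at such a level,

$$|\omega(f)-\xi|\le C\theta^{3n/4}M.$$

Take $n=\lfloor L/K\rfloor$. If $k\le cL$ with $c$ small, then $k\le n$ and $M\le\theta^{-n/4}$. As $\xi$ does not depend on $\omega$, we conclude that $\Delta_L(f)\le C\theta^{n/2}$. ∎

### A.4 Proof of Theorem 2

The lower bound follows from Proposition 1.

For the upper bound, take $Q=\Lambda_\ell$ and $\rho=c\ell^{1-d}$, with $c$ small enough for Lemma 5. Then

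$$f-\mu_Qf=\sum\tau_{e,a}h_{e,a},\qquad \|h_{e,a}\|\le e^{C\ell^d}.$$

Let $\xi$ be the midpoint of the range of $\mu_Qf$ on $G^{\partial Q}$. For $m\ge\ell$, put

$$R=f-\xi-\sum\tau_{e,a}\Pi_mh_{e,a}=(\mu_Qf-\xi)+\sum\tau_{e,a}(h_{e,a}-\Pi_mh_{e,a}).$$

The first expression shows that $R\in\mathcal P(Q,m+4)$. The second, together with Lemma 4, shows that

$$\|R\|_\infty\le\tfrac12\operatorname{osc}_\ell(f)+\exp\big(C\ell^d\log(2\ell)-cm\ell^{1-d}\big).$$

Take $m$ to be a large fixed multiple of $\ell^{2d}$, so that the last term is at most $\frac14e^{-\ell^d}$. Let $q$ be the least power of two with $q\ge1+4\beta d|Q|$. The factor in Lemma 3 is then at most $e^{1/2}<2$, and the level required there is $O(\ell^{3d})$. By (2),

$$|\omega(f)-\xi|=|\omega(R)|\le\operatorname{osc}_\ell(f)+\tfrac12e^{-\ell^d}$$

for every feasible $\omega$. The upper bound follows. ∎

### A.5 Proof of Proposition 2

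(i) Let $\phi\propto e^{\beta\operatorname{Re}\operatorname{tr}}$ be the normalised plaquette density on $G$. It is a continuous positive class function, so Doeblin's argument gives $\|\phi^{*j}-1\|_\infty\le Ce^{-cj}$.

We may assume that $\operatorname{dist}(e,e')$ is large. Let $B,B'$ be the intersections with $Q$ of the squares of side $2$ centred at an endpoint of $e$ and of $e'$. They contain the edges on which $u$ and $v$ depend. The set $D$ of plaquettes of $Q$ outside $B\cup B'$ is connected through shared edges, and $|D|\ge\operatorname{dist}(e,e')$.

Integrate $\prod_{p\in D}\phi(U_p)$ over the edges dual to a spanning tree of $D$, using

$$\int\phi_1(gU)\,\phi_2(U^{-1}g')\,\mathrm dU=(\phi_1*\phi_2)(gg')$$

for class functions. The result is $\phi^{*|D|}$ evaluated at a word in the other edges, which equals $1+O(e^{-c|D|})$ uniformly. Hence the joint law of the edges in $B$ and $B'$ has density $1+O(e^{-c|D|})$ with respect to a law under which the two families are independent. The covariance bound follows.

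(ii) We use the curvature computation of [17]. In the metric $\operatorname{Tr}(X^\dagger Y)$, the Ricci curvature of $SU(N)$ is $N/2$. Along the geodesic $U_e\mapsto e^{tY_e}U_e$, the second derivative of $\operatorname{Re}\operatorname{Tr}U_p$ is bounded in modulus by

$$\Big(\sum_{e\in p}|Y_e|\Big)^2\le4\sum_{e\in p}|Y_e|^2.$$

Each edge lies in $2(d-1)$ plaquettes, so $\|\operatorname{Hess}A_Q\|_{\rm op}\le8(d-1)\beta/N$ for every $\eta$.

The Helffer–Sjöstrand formula [12] states that $\operatorname{Cov}(u,v)=\langle\mathrm dv,\mathcal L^{-1}\mathrm du\rangle$ in $L^2(\mu_Q^\eta)$, where on one-forms

$$\mathcal L=\nabla^*\nabla+\operatorname{Ric}+\operatorname{Hess}A_Q\ \ge\ \kappa:=\frac N2-\frac{8(d-1)\beta}N>0.$$

We apply the Combes–Thomas conjugation argument. Let $E$ multiply the component at each edge $e''$ by $\exp(t\operatorname{dist}(e,e''))$. It commutes with $\nabla^*\nabla+\operatorname{Ric}$, and the Hessian couples only edges in a common plaquette. Thus $\|E\mathcal LE^{-1}-\mathcal L\|\le Ct\le\kappa/2$ for a small constant $t>0$, and so $\|E\mathcal L^{-1}E^{-1}\|\le2/\kappa$. Therefore

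$$|\operatorname{Cov}(u,v)|\le\frac2\kappa\|E^{-1}\mathrm dv\|_2\,\|E\,\mathrm du\|_2\le C\|u\|_{C^1}\|v\|_{C^1}e^{-t\operatorname{dist}(e,e')}.\qquad∎$$

## References

1. K. Anand and M. Jerrum. Perfect sampling in infinite spin systems via strong spatial mixing. *SIAM J. Comput.*, 2022.
2. P. D. Anderson and M. Kruczenski. Loop equations and bootstrap methods in the lattice. *Nucl. Phys. B*, 2017. arXiv:1612.08140.
3. A. Barp, C. J. Oates, E. Porcu and M. Girolami. A Riemann–Stein kernel method. arXiv:1810.04946.
4. A. Barvinok. Estimating $L^\infty$ norms by $L^{2k}$ norms for functions on orbits. *Found. Comput. Math.*, 2002.
5. D. Berenstein and P. García Martínez. An asymptotic bootstrap method and its applications to Hermitian matrix models. arXiv:2606.30895.
6. S. Chatterjee. Rigorous solution of strongly coupled $SO(N)$ lattice gauge theory in the large $N$ limit. *Comm. Math. Phys.*, 2019.
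7. S. Chatterjee. A probabilistic mechanism for quark confinement. *Comm. Math. Phys.*, 2021. arXiv:2006.16229.
8. M. Cho and X. Sun. Bootstrap, Markov chain Monte Carlo, and LP/SDP hierarchy for the lattice Ising model. *JHEP*, 2023. arXiv:2309.01016.
9. R. L. Dobrushin and S. B. Shlosman. Constructive criterion for the uniqueness of Gibbs field. In *Statistical Physics and Dynamical Systems*, Birkhäuser, 1985.
10. H. Fawzi and O. Fawzi. Convergence of linear programming hierarchies for Gibbs states of spin systems. arXiv:2506.06125.
11. Y. Guo, Z. Li, G. Yang and G. Zhu. Bootstrapping $SU(3)$ lattice Yang–Mills theory. arXiv:2502.14421.
12. B. Helffer and J. Sjöstrand. On the correlation for Kac-like models in the convex case. *J. Stat. Phys.*, 1994.
13. V. Kazakov and Z. Zheng. Bootstrap for lattice Yang–Mills theory. arXiv:2203.11360.
14. V. Kazakov and Z. Zheng. Bootstrap for finite $N$ lattice Yang–Mills theory. *JHEP*, 2025. arXiv:2404.16925.
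15. T. Lévy. Wilson loops in the light of spin networks. *J. Geom. Phys.*, 2004.
16. Yu. M. Makeenko and A. A. Migdal. Exact equation for the loop average in multicolor QCD. *Phys. Lett. B*, 1979.
17. H. Shen, R. Zhu and X. Zhu. A stochastic analysis approach to lattice Yang–Mills at strong coupling. *Comm. Math. Phys.*, 2023. arXiv:2204.12737.
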